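\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ci}{\ensuremath{C_\infty}}
\newcommand{\gf}{\ensuremath{\mathbb{K}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\dR}{\mathcal{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{abstract}
Hamilton and Lazarev showed that a $\ci$-algebra whose cohomology is a unital Frobenius algebra has an essentially unique symplectic model. We determine the fibres of the forgetful map on homotopy classes of morphisms, and we remove the connectedness hypothesis from the unital version of their theorem. We then ask when the symplectic model can be chosen to be a finite-dimensional differential graded Frobenius algebra. This is possible for every nilpotent algebra of finite type, which extends a theorem of Lambrechts and Stanley. Without nilpotence, the existence of some finite-dimensional model is a sufficient condition precisely when the duality dimension is odd or at most two.
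\end{abstract}
\title{Symplectic $\ci$-algebras: morphisms and strict models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Symplectic $\ci$-algebras go back to Kontsevich \cite{kont}. They are the homotopy invariant form of commutative Frobenius algebras, and they express Poincar\'e duality at the cochain level in rational homotopy theory. The basic result about them is due to Hamilton and Lazarev \cite[Section 5]{HL}. Let $A$ be a unital graded Frobenius algebra of dimension $n$. Then forgetting the symplectic form is a bijection on isomorphism classes of minimal $\ci$-structures on $A$, and a surjection on homotopy classes of pointed morphisms. If $A$ is connected, the same holds for strictly unital structures.

There are two ways in which one would like to strengthen this theorem. The first is to understand the map on morphisms completely. The second is to get rid of the higher products, that is, to find a \emph{strict model}: a finite-dimensional commutative differential graded algebra (CDGA) which satisfies Poincar\'e duality on the nose. Lambrechts and Stanley \cite{LS} constructed strict models in the simply-connected case. H\'ajek \cite{hajek1} constructed them for connected CDGAs of finite type when $n$ is odd. For even $n$ his results \cite{hajek1, hajek2} need a hypothesis on the middle degree, and in \cite{hajek2} he shows that his extension procedure can fail without one. Those examples concern maps out of a given algebra, and leave open whether its weak equivalence class contains a strict model. Some finiteness hypothesis is unavoidable, because there are closed orientable $3$-manifolds with no finite-dimensional model of any kind \cite{suciu}.

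Our main theorem has three parts. The first identifies every fibre of the forgetful map on morphisms with the cokernel of an explicit divergence map with values in $A^{-1}$. In particular the surjection of \cite{HL} is a bijection whenever $A$ is non-negatively graded, although it is not one in general. The second part treats unital structures with no connectedness hypothesis. The map on structures is always bijective and the map on morphisms is always injective. Over a field the latter is bijective if and only if $n\neq -1$.

The third part is the most substantial. We prove that a strict model exists, in every dimension, as soon as the minimal Sullivan model has finite type. Thus every closed oriented \emph{nilpotent} manifold has one. The natural hope is then that a strict model exists whenever any finite-dimensional model does. We disprove this in every even dimension $n\geq 4$ and over every field of characteristic zero. These are exactly the dimensions in which it fails.

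The first two parts rest on the observation that the inner product is the differential of the trace. This goes back to Stasheff \cite{stasheff}; see also \cite{lazarev}. The principle that a cyclic $E_\infty$-algebra is an $E_\infty$-algebra with a nondegenerate trace is known in an $\infty$-categorical setting through work of Barkan and Steinebrunner, see \cite{stein, BZ}. Our contribution here is the exact computation for the moduli sets of \cite{HL}. In the third part, the idea of adjoining acyclic generators near the middle degree is taken from \cite{LS, hajek1, hajek2}, and our gluing construction is a relative form of the Poincar\'e dualisation studied in \cite{MSZ}. The obstruction is the discriminant of a form on twisted cohomology. It is modelled on the even-dimensional obstructions of homology surgery \cite{CS}, and the comparison of formal and algebraic twisted cohomology is in the spirit of \cite{DP}.

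In Section \ref{sec_calg} we compare the Lie algebras which govern the three kinds of $\ci$-structure. Section \ref{sec_strict} constructs strict models and Section \ref{sec_obs} constructs the algebras which have none. The three parts of the main theorem are stated and deduced in Section \ref{sec_main}.

\subsection{Notation and conventions}

Gradings are cohomological and are indicated by superscripts. In Sections \ref{sec_calg}, \ref{sec_mainI} and \ref{sec_mainII} the ground ring $\gf$ is, as in \cite{HL}, an evenly graded commutative ring containing $\mathbb{Q}$. Elsewhere it is a field of characteristic zero. Fields are always placed in degree zero.

A \emph{Frobenius algebra of dimension $n$} is a unital graded commutative algebra $A$, free of finite rank, with a linear map $\eps:A\to\gf$ of degree $-n$ such that the form $\eps(xy)$ is perfect. When unital $\ci$-structures are discussed we assume, as in \cite{HL}, that the unit belongs to a basis.

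CDGAs are unital and $\mathbb{Z}$-graded. A CDGA is \emph{connected} if it is non-negatively graded and equal to $\gf$ in degree zero, and of \emph{finite type} if it is finite-dimensional in each degree. A \emph{model} of a CDGA is a CDGA joined to it by a zigzag of quasi-isomorphisms.

\section{$\ci$-algebras and their Lie algebras of vector fields}\label{sec_calg}

Throughout this section $A$ is a Frobenius algebra of dimension $n$.

\subsection{Main definitions}

Put $W=\Sigma A^*$ and let $L=\prod_{k\geq1}L_k$ be the pro-free Lie algebra on $W=L_1$. The continuous derivations of $L$, or \emph{vector fields}, form a Lie algebra $\g=\prod_{k\geq1}\g_k$. Here $\g_k$ consists of the fields of \emph{order} $k$, those which send $W$ to $L_k$. The product of $A$ is a field $m_2\in\g_2^1$ with $m_2^2=0$, and $(\g,\ad m_2)$ is the Harrison complex of $A$ up to a shift.

For $v\in A$ let $\mu_v\in W$ be the functional $\eps(v\,\cdot\,)$. Then $v\mapsto\mu_v$ is an isomorphism $A\to W$ of degree $1-n$. We set
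\[ \mu:=\mu_1,\qquad \Omega:=m_2(\mu)\in L_2. \]
The element $\Omega$ is the inner product of $A$, written as a Lie element. Closed Lie $2$-forms are naturally isomorphic to $L_{\geq2}$, and the symplectic form of $A$ corresponds to $\Omega$ up to a nonzero rational factor \cite{kont, HL2}. Hence a vector field is symplectic if and only if it kills $\Omega$, and a diffeomorphism is a symplectomorphism if and only if it fixes $\Omega$. Let $\s\subset\g$ be the Lie algebra of symplectic fields. It contains $m_2$.

Extend $1$ to a basis of $A$ and let $\tau\in W$ be the coordinate dual to $1$. The other coordinates span
\[ \bar W=\{\mu_v:\eps(v)=0\}, \]
and generate a closed subalgebra $\bar L\subset L$. The unit axiom gives
\begin{equation}\label{eqn_unit}
m_2(\ell)-[\tau,\ell]\in\bar L\quad\text{for all }\ell\in\bar L.
\end{equation}
A field is \emph{normalised} if it sends $W$ to $\bar L$. The normalised fields form a Lie subalgebra and subcomplex $\bar\g\subset\g$. We will use the normalisation theorem for Harrison cohomology in characteristic zero: the inclusion $(\bar\g,\ad m_2)\subset(\g,\ad m_2)$ is a quasi-isomorphism \cite{loday, HL2}. Put $\un:=\bar\g\cap\s$.

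\begin{defi}
Let $\h$ be one of $\g$, $\s$ and $\un$.
\begin{enumerate}
\item[(i)] An \emph{$\h$-structure} is a field $m$ of degree one with $m^2=0$ and $m-m_2\in\h_{\geq3}$.
\item[(ii)] An \emph{$\h$-morphism} from $m$ to $m'$ is a diffeomorphism $\phi=\exp(\xi)$, with $\xi\in\h^0_{\geq2}$, such that $\phi m=m'\phi$.
\item[(iii)] Two $\h$-morphisms $\phi,\phi'$ from $m$ to $m'$ are \emph{homotopic} if $\phi=\phi'\exp([m,\eta])$ for some $\eta\in\h^{-1}$.
\end{enumerate}
\end{defi}

For $\h=\g,\s,\un$ these are the minimal, the minimal symplectic and the minimal unital symplectic $\ci$-structures of \cite{HL}, with their pointed morphisms. We keep the notation of that paper. The sets of isomorphism classes of structures are $\mathcal{C}_\infty(A)$, $\mathcal{SC}_\infty(A)$ and $\mathcal{USC}_\infty(A)$. The sets of homotopy classes of morphisms are $\mathcal{M}_\infty(m;m')$, $\mathcal{SM}_\infty(m;m')$ and $\mathcal{USM}_\infty(m;m')$. Every forgetful map between them is denoted by $\iota$.

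\subsection{Relative cohomology}

Put $A_\s:=A$ and $A_\un:=\ker\eps$.

\begin{prop}\label{prop_rel}
Let $\h$ be $\s$ or $\un$. The complex $(\g/\h,\ad m_2)$ is exact in orders $\geq2$. Its cocycles of order one are mapped isomorphically onto $A_\h$ by the map $\delta$ of degree zero defined by
\[ \xi(\Omega)=(-1)^{|\xi|}m_2(\mu_{\delta\xi}). \]
\end{prop}

\begin{proof}
Since $m_2(\Omega)=0$, evaluation $\xi\mapsto\xi(\Omega)$ is a chain map from $(\g,\ad m_2)$ to $(L_{\geq2},m_2)$, with kernel $\s$. We have $\xi(\Omega)=\sum\pm[\xi(x_i),x^i]$, where $\{x_i\}$ and $\{x^i\}$ are bases of $W$ dual with respect to the inner product. The values $\xi(x_i)$ can be prescribed freely. Therefore
\[ \g/\s\cong[L,W]=L_{\geq2},\qquad \bar\g/\un\cong[\bar L,W]=\bar L_{\geq2}\oplus[\tau,\bar L]. \]

The complex $(\prod_{k\geq1}W^{\otimes k},m_2)$ is dual to the bar complex of a unital algebra, so it is acyclic. Poincar\'e--Birkhoff--Witt symmetrisation commutes with derivations and exhibits $L$ as a direct summand of this complex. Thus $L$ is acyclic, and $m_2:W\to H(L_{\geq2})$ is bijective. This proves the claim for $\s$.

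The map $\ell\mapsto[\tau,\ell]$ is injective on $\bar L$, as one sees from the words beginning with $\tau$. By \eqref{eqn_unit} the complex
\[ \bar W\oplus[\bar L,W]=\bar L\oplus[\tau,\bar L]=\bar L\oplus m_2(\bar L) \]
is therefore acyclic, and $m_2:\bar W\to H([\bar L,W])$ is bijective. By the normalisation theorem $\bar\g/\un\to\g/\un$ is a quasi-isomorphism. This proves the claim for $\un$.
\end{proof}

If $\xi\in\g$ commutes with a $\g$-structure $m$, then its linear part $\xi_1$ commutes with $m_2$ and so is dual to a derivation of $A$. The \emph{divergence} $\dv\xi\in A$ is defined by $\xi_1(\mu)=\mu_{\dv\xi}$. It measures the failure of this derivation to preserve $\eps$. It vanishes on coboundaries, which have no linear part. Applying $\xi_1$ to $\Omega=m_2(\mu)$ shows that $\dv\xi=\delta\xi_1$. Since derivations kill the unit, $\eps(\dv\xi)=0$.

\begin{prop}\label{prop_les}
Let $\h$ be $\s$ or $\un$ and let $m$ be an $\h$-structure. With cohomology taken with respect to $\ad m$, there is a long exact sequence, compatible with the inclusion $\un\subset\s$,
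\begin{equation}\label{eqn_les}
\cdots\to H^j(\h)\to H^j(\g)\xrightarrow{\ \dv\ }A_\h^j\to H^{j+1}(\h)\to\cdots.
\end{equation}
If $H^0_+\subset H^0$ denotes the classes with zero linear part, then the sequence
\begin{equation}\label{eqn_tail}
H^{-1}(\g)\xrightarrow{\ \dv\ }A_\h^{-1}\to H^0_+(\h)\to H^0_+(\g)\to0
\end{equation}
is also exact.
\end{prop}

\begin{proof}
The complex $(\g/\h,\ad m)$ is complete with respect to order. By Proposition \ref{prop_rel} and successive approximation, a cocycle of order $\geq k\geq2$ is the coboundary of an element of order $\geq k-1$. So a class is determined by its linear part. If $\xi$ is an order one cocycle for $\ad m_2$, then $[m,\xi]$ is a cocycle of order $\geq3$ in $\g/\h$, so $\xi$ can be corrected in orders $\geq2$ to a cocycle for $\ad m$. Thus $H(\g/\h,\ad m)\cong A_\h$, which gives \eqref{eqn_les}. The connecting map takes values in classes with zero linear part, and $\dv$ vanishes on such classes. This gives \eqref{eqn_tail}.
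\end{proof}

\subsection{Lifting structures and morphisms}

The first lemma is the induction of \cite{HL}, fed with Proposition \ref{prop_rel}.

\begin{lemma}\label{lem_lift}
Let $\h$ be $\s$ or $\un$.
\begin{enumerate}
\item[(i)] Every $\g$-structure is isomorphic to an $\h$-structure.
\item[(ii)] If two $\h$-structures are joined by a $\g$-morphism, they are joined by an $\h$-morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $k\geq3$ and that the components $m_3,\ldots,m_{k-1}$ lie in $\h$. The equation $m^2=0$ gives $[m_2,m_k]\in\h$. By Proposition \ref{prop_rel} we have $m_k=h+[m_2,\gamma]$ with $h\in\h_k$ and $\gamma\in\g^0_{k-1}$. Conjugation by $\exp(\gamma)$ replaces $m_k$ by $h$ and does not affect lower orders. The product of these conjugations converges.

(ii) Let $\phi=\exp(\xi_k+\xi_{k+1}+\cdots)$ be a morphism from $m$ to $m'$, where $k\geq2$. Then $[\xi_k,m_2]=m'_{k+1}-m_{k+1}$ lies in $\h$. So $\xi_k=h_k+[m_2,\eta]$ with $h_k\in\h^0_k$ and $\eta\in\g^{-1}_{k-1}$. Now $\exp(-h_k)\,\phi\,\exp(-[m,\eta])$ is a morphism from $m$ to the $\h$-structure $\exp(-h_k)m'\exp(h_k)$, and its logarithm has order $\geq k+1$. Iterating, we find that $\phi=\psi\chi$, where $\psi=\exp(h_2)\exp(h_3)\cdots$ and $\chi$ commutes with $m$. Then $\psi$ is an $\h$-morphism from $m$ to $m'$.
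\end{proof}

\begin{lemma}\label{lem_log}
Let $\h$ be $\g$, $\s$ or $\un$ and let $\phi_0$ be an $\h$-morphism from $m$ to $m'$. Then $\xi\mapsto\phi_0\exp(\xi)$ is a bijection from $H^0_+(\h,\ad m)$ to the set of homotopy classes of $\h$-morphisms from $m$ to $m'$.
\end{lemma}

\begin{proof}
The $\h$-morphisms are the maps $\phi_0\exp(\xi)$ with $\xi\in\h^0_{\geq2}$ a cocycle. Let $\eta\in\h^{-1}$. A Lie monomial in $\xi$ and $[m,\eta]$ which involves $[m,\eta]$ is the coboundary of the monomial obtained by replacing one occurrence of $[m,\eta]$ by $\eta$. The orders of these primitives tend to infinity with the length. By the Baker--Campbell--Hausdorff formula, $\exp(\xi)\exp([m,\eta])$ is of the form $\exp(\xi+[m,\eta'])$, and $\exp(-\xi)\exp(\xi+[m,\eta])$ is of the form $\exp([m,\eta''])$, with $\eta',\eta''\in\h^{-1}$. So homotopy classes correspond to cohomology classes.
\end{proof}

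\section{Strict symplectic structures}\label{sec_strict}

\subsection{Main definitions}

A \emph{trace} of dimension $n$ on a CDGA $C$ is a chain map $\eps:C\to\gf[-n]$. It gives the form $\langle x,y\rangle=\eps(xy)$, for which $d$ is skew-adjoint. For a dg $C$-module $M$ we write $M^\vee:=\Hom_\gf(M,\gf[-n])$.

\begin{defi}
A \emph{dg Frobenius algebra} is a finite-dimensional CDGA with a trace whose form is nondegenerate. A \emph{Poincar\'e CDGA} of dimension $n$ is a non-negatively graded CDGA $C$ with a trace which makes $H(C)$ a connected Frobenius algebra of dimension $n$. A \emph{strict model} of $C$ is a model which is a dg Frobenius algebra.
\end{defi}

By homotopy transfer, the weak equivalence class of a CDGA with connected cohomology determines, and is determined by, the isomorphism class of a minimal $\ci$-structure on its cohomology \cite{kade}. A dg Frobenius algebra is a unital symplectic $\ci$-algebra with $m=m_1+m_2$. So a strict model is a symplectic model, not necessarily minimal, without higher products.

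The following construction will be used both to produce strict models and to produce counterexamples. We write $C\ltimes M$ for the square-zero extension of $C$ by a dg module $M$.

\begin{lemma}\label{lem_glue}
Let $C$ be a CDGA with a trace $\eps$. Let $J\subset I$ be proper dg ideals such that $\eps(IJ)=0$ and $C/J$ is finite-dimensional. Put $R=C/I$, define $\rho:J\to R^\vee$ by $\rho(j)(c)=\eps(jc)$, and set
\[ G(C,I,J):=(C\ltimes R^\vee)/\{(j,-\rho(j)):j\in J\},\qquad \eps(c,\varphi):=\eps(c)+\varphi(1). \]
Then $G=G(C,I,J)$ is a finite-dimensional CDGA with a trace, and $C\to G$ preserves traces. It has a filtration by dg ideals with successive quotients $R^\vee$, $I/J$ and $R$. If the form on $I/J$ is nondegenerate then so is the form on $G$. If the form on $H(I/J)$ is nondegenerate then so is the form on $H(G)$.
\end{lemma}

\begin{proof}
The map $\rho$ is a map of dg $C$-modules and $J$ annihilates $R^\vee$. So the pairs $(j,-\rho(j))$ form a dg ideal, on which the trace vanishes. Let $G'$ be the image of $I\oplus R^\vee$. The filtration is $R^\vee\subset G'\subset G$. Since $G'R^\vee=0$, the map $G\to G^\vee$ given by the form respects this filtration and its dual. On the two outer quotients it induces the canonical isomorphisms, and on the middle one it induces the map $I/J\to(I/J)^\vee$ given by the form. The five lemma gives both assertions.
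\end{proof}

\subsection{The middle degree}

Case (i) of the next proposition is due to H\'ajek \cite{hajek1}. We include it because it comes out of the same argument.

\begin{prop}\label{prop_middle}
Let $C$ be a connected Poincar\'e CDGA of finite type and dimension $n\geq3$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $n$ is odd;
\item[(ii)] there is a finite-dimensional subcomplex $M\subset C$, with $C^1M\subset M$, whose inclusion is a quasi-isomorphism and on which the form is nondegenerate.
\end{enumerate}
Then there is a quasi-isomorphism from $C$ to a connected dg Frobenius algebra.
\end{prop}

\begin{proof}
Let $l=\lfloor n/2\rfloor$. We shall choose a finite-dimensional graded subspace $X\subset C^\vee$ in positive degrees. Let $N=C\otimes(X\oplus dX)$ be the dg module freely generated by $X$, and let $\pi:N\to C^\vee$ be the module map extending the inclusion. Give $C':=C\ltimes N$ the trace $\eps(c)+\pi(\nu)(1)$. As $N$ is contractible, $C\to C'$ is a quasi-isomorphism, and $C'$ is connected of finite type. The form on $C'$ vanishes on $N\times N$ and pairs $N$ with $C$ through $\pi$.

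We shall then choose $I$ and $J$ so that $G=G(C',I,J)$ is a connected dg Frobenius algebra and $H^i(C')\to H^i(G)$ is onto for $i\leq l$. This suffices. Indeed, $H(C')\to H(G)$ preserves nondegenerate forms, so it is injective, and duality on both sides gives equality of dimensions for $i>l$.

\emph{The case $n=2l+1$.} Let $X$ be a complement to the cocycles in $(C^\vee)^l=(C^{l+1})^*$, and let $I=J=C'^{>l}$. Then $G$ is dg Frobenius by Lemma \ref{lem_glue}, and it agrees with $C'$ in degrees $\leq l$. Suppose that $x+\xi\in C^l\oplus X=C'^l$ is a cocycle in $G$. Then $dx+d\xi$ is orthogonal to $C'^l$. Pairing with $X$ shows that $X$ vanishes on $dx$. The cocycles of $C^\vee$ also vanish on $dx$, so $dx=0$. Pairing with $C^l$ now shows that $\xi$ is a cocycle of $C^\vee$, so $\xi=0$. Thus $G$ has no new cocycles in degrees $\leq l$.

\emph{The case $n=2l$.} We have $C=M\oplus M^\perp$ as complexes, and $M^\perp$ is acyclic. Let $S\subset C^\vee$ be the annihilator of $M$. It is an acyclic subcomplex isomorphic to $(M^\perp)^\vee$, and $C^1S\subset S$. Take $X=X^{l-1}\oplus S^l$, where $X^{l-1}$ is a complement to the cocycles in $S^{l-1}$. Then $N^{l-1}=X^{l-1}$, and $\pi(N^l)=S^l$ because $C^1S\subset S$. Put
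\[ K=N^l\cap\ker\pi,\qquad I=C'^{\geq l},\qquad J=K\oplus C'^{>l}. \]
These choices satisfy the hypotheses of Lemma \ref{lem_glue}, and
\[ I/J=M^l\oplus(M^\perp)^l\oplus S^l. \]
The first summand is nondegenerate and orthogonal to the others. The third is isotropic and dual to the second. So $G$ is dg Frobenius. It agrees with $C'$ in degrees $<l$, and $G^l=I/J$.

If $x+\xi\in C^{l-1}\oplus X^{l-1}$ is a cocycle in $G$, then $dx=0$ and $\pi(d\xi)=0$, so $\xi=0$. Hence there are no new cocycles in degree $l-1$. Finally let $x+x'+\sigma\in M^l\oplus(M^\perp)^l\oplus S^l$ be a cocycle in $G$. It is orthogonal to all coboundaries. Orthogonality to $dM^{l-1}$ gives $dx=0$. Orthogonality to $dX^{l-1}=dS^{l-1}$ gives $dx'=0$. Orthogonality to $dC^{l-1}$ then says that $\sigma$ is a cocycle of $S$. As $S$ is acyclic, $\sigma\in dX^{l-1}$. So the given class is that of the cocycle $x+x'$ of $C$.
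\end{proof}

\subsection{Nilpotent algebras}

We now verify condition (ii) of Proposition \ref{prop_middle} for minimal Sullivan algebras. Let $C=\Lambda U$ be a minimal Sullivan algebra of finite type, generated in positive degrees, which is a Poincar\'e CDGA of dimension $n$. Choose a basis $a_1,\ldots,a_r$ of $U^1$ such that $da_j$ involves only $a_1,\ldots,a_{j-1}$. Put
\[ E=\Lambda U^1,\qquad C_j=C/(a_1,\ldots,a_j),\qquad \eps_j(x)=\eps(a_1\cdots a_jx). \]
The product $a_1\cdots a_j$ is closed, so $\eps_j$ is a trace of dimension $n-j$ on $C_j$. The next lemma is a form of the familiar fact that the universal cover of a nilpotent Poincar\'e duality space satisfies Poincar\'e duality.

\begin{lemma}\label{lem_fibre}
Each $(C_j,\eps_j)$ is a Poincar\'e CDGA.
\end{lemma}

\begin{proof}
Let $\rho_j$ be the map from $C_j$ to its shifted dual defined by $\eps_j$. Assume that $\rho_j$ is a quasi-isomorphism, and write $a=a_{j+1}$. Then $C_j=\Lambda(a)\otimes C_{j+1}$, with differential $\bar d+a\theta$, where $\bar d$ is the differential of $C_{j+1}$ and $\theta$ is a derivation of degree zero. By the Sullivan condition $\theta$ sends each generator to a polynomial in earlier ones, so it is nilpotent in each degree. It induces the connecting map of the exact sequence
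\[ 0\to aC_{j+1}\to C_j\to C_{j+1}\to0. \]
The map $\rho_j$ takes this sequence to its dual, and on both outer terms it is $\rho_{j+1}$, up to sign and shift. Let $Z$ be the cone of $\rho_{j+1}$. The cone of $\rho_j$ is acyclic and is an extension of $Z$ by a shift of $Z$. So the connecting map is an automorphism of each $H^i(Z)$. In the long exact sequence of $Z$ this automorphism is compatible, up to sign, with $\theta$ on $H(C_{j+1})$ and with the transpose of $\theta$ on the dual. It is therefore nilpotent, and $H(Z)=0$. So $\rho_{j+1}$ is a quasi-isomorphism. In particular $H(C_{j+1})$ vanishes above degree $n-j-1$ and is finite-dimensional.
\end{proof}

\begin{prop}\label{prop_nilp}
The algebra $C$ satisfies condition (ii) of Proposition \ref{prop_middle}.
\end{prop}

\begin{proof}
Put $F=C_r$, so that $C=E\otimes F$ as algebras, and let $d_0=d_E\otimes1+1\otimes d_F$. A contraction of $F$ onto $H(F)$, with inclusion $i$, extends to an $E$-linear contraction of $(C,d_0)$ onto $E\otimes H(F)$. The perturbation $d-d_0$ is $E$-linear and raises the degree in $E$, which is bounded. The homological perturbation lemma gives a differential on $E\otimes H(F)$ and an $E$-linear quasi-isomorphism
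\[ i':E\otimes H(F)\to C \]
which is congruent to $1\otimes i$ modulo $E^{>0}$. In particular $i'$ is injective. Its image $M$ is finite-dimensional by Lemma \ref{lem_fibre}, and it is stable under $C^1=U^1$.

The radical of the form on $M$ is an $E$-submodule of a free $E$-module. If it were nonzero, it would contain an element $a_1\cdots a_r\,i'(x)$ with $0\neq x\in H(F)$. But this element pairs with $i'(x')$ to give $\eps_r(xx')$, which by Lemma \ref{lem_fibre} is nonzero for some $x'\in H(F)$.
\end{proof}

\section{Twisted cohomology and an obstruction to strictness}\label{sec_obs}

Fix $n=2l\geq4$. We construct a finite-dimensional Poincar\'e CDGA of dimension $n$ with no strict model. For a dg Frobenius algebra, the form on the twisted middle cohomology has trivial discriminant. That discriminant is not in general an invariant of the weak equivalence class, because weak equivalences only preserve power series in the twisting parameters. It becomes an invariant when the middle cohomology is spanned by suitable products, and this is what we arrange.

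\subsection{Two polynomials}

Let $p_1,\ldots,p_4$ be variable points of the plane. Put
\[ T=\tfrac12(p_1+p_2-p_3-p_4),\qquad s=\tfrac12(p_1-p_2),\qquad s'=\tfrac12(p_3-p_4). \]
Subscripts $1$ and $2$ on these vectors denote coordinates, and $s^e=s_1^{e_1}s_2^{e_2}$ for $e\in\mathbb{N}^2$.

\begin{lemma}\label{lem_poly}
There are a finite set $\B\subset\mathbb{N}^2$ and a polynomial with rational coefficients
\[ Q(p_1,p_2,p_3,p_4)=\sum_{e,e'\in\B}Q_{ee'}(T)\,s^es'^{e'} \]
with the following properties.
\begin{enumerate}
\item[(i)] If $l$ is even, $Q$ is alternating in $p_1,\ldots,p_4$, and $e_1+e_2$ is odd for $e\in\B$. If $l$ is odd, $Q$ is alternating in $p_1,p_3$ and symmetric in $p_2,p_4$.
\item[(ii)] The polynomial $D(T):=\det(Q_{ee'}(T))$ does not vanish at $T=0$.
\item[(iii)] $D(T)$ is not of the form $c\,f(T)f(-T)$ with $c\in\gf$ and $f\in\gf(T_1,T_2)$.
\end{enumerate}
\end{lemma}

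\begin{proof}
Put $U=s+s'$ and $V=s-s'$. The transpositions $(13)$, $(24)$ and $(12)$ of the points send $(T,U,V)$ to $(-V,U,-T)$, $(V,U,T)$ and $(T,-V,-U)$ respectively. To prove (iii) it is enough to find, over $\gf(\sqrt{-1})$, an irreducible factor of $D$ of odd multiplicity which is invariant under $T\mapsto-T$. Indeed, such a factor has even multiplicity in $f(T)f(-T)$.

\emph{Let $l$ be even.} For $k=1,2$ put
\begin{align*}
\Delta_k&=(U_k^2-V_k^2)(T_k^2-U_k^2)(T_k^2-V_k^2)=4s_ks'_k\big((s_k^2-s_k'^2)^2-2T_k^2(s_k^2+s_k'^2)+T_k^4\big),\\
r_k&=U_k^2V_k^2+T_k^2U_k^2+T_k^2V_k^2=(s_k^2-s_k'^2)^2+2T_k^2(s_k^2+s_k'^2),\\
q_k&=T_k^2U_k^2V_k^2=T_k^2(s_k^2-s_k'^2)^2.
\end{align*}
Then $\Delta_k$ is alternating while $r_k$ and $q_k$ are symmetric, so
\[ Q:=\Delta_1(r_1r_2+q_1q_2) \]
satisfies (i). It is $4s_1s_1'$ times a polynomial of degree $4$ in $(s_1^2,s_1'^2)$ and degree $2$ in $(s_2^2,s_2'^2)$, whose part of bidegree $(4,2)$ is
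\[ (1+T_1^2T_2^2)(s_1^2-s_1'^2)^4(s_2^2-s_2'^2)^2. \]
Take $\B=\{(2i+1,2j):0\leq i\leq4,\ 0\leq j\leq2\}$. The entry indexed by $(i,j)$ and $(i',j')$ vanishes unless $i+i'\leq4$ and $j+j'\leq2$. When both are equalities it is a nonzero constant multiple of $1+T_1^2T_2^2$. In the lexicographic order the matrix is therefore antitriangular, and $D$ is a nonzero constant multiple of $(1+T_1^2T_2^2)^{15}$. The required factor is $1+\sqrt{-1}\,T_1T_2$.

\emph{Let $l$ be odd.} Put $\alpha=T_1+V_1$ and
\[ Q:=(T_2^2+V_2^2)\big(\alpha^3+\tfrac14\alpha T_1V_1(U_1^2-\alpha^2)\big)+T_2^2V_2^2\alpha. \]
This satisfies (i). With $\sigma=s_1+T_1/2$ and $\sigma'=s_1'-T_1/2$ we have $\alpha=\sigma-\sigma'$ and $U_1^2-\alpha^2=4\sigma\sigma'$. So $Q=Q'\,(s_2-s_2')^2+Q''$, where $Q'$ and $Q''$ are free of $s_2,s_2'$ and have degree $\leq3$ in each of $\sigma,\sigma'$, and
\[ Q'=\alpha^3+T_1\sigma\sigma'\alpha(\alpha-T_1)+T_2^2\alpha. \]
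The matrix of coefficients of $\sigma^i\sigma'^j$ in $Q'$ is
\[ \begin{pmatrix}0&-T_2^2&0&-1\\ T_2^2&0&3+T_1^2&T_1\\ 0&-3-T_1^2&-2T_1&0\\ 1&T_1&0&0\end{pmatrix}, \]
whose determinant is $(3+T_1^2)^2+4T_1^2T_2^2$. Passing from $\sigma,\sigma'$ to $s_1,s_1'$ is a unipotent change of bases. Take $\B=\{(i,j):0\leq i\leq3,\ 0\leq j\leq2\}$. Ordered by $j$, the matrix of $Q$ is block antitriangular, with blocks those of $Q'$, $-2Q'$ and $Q'$. So $D$ is a nonzero constant multiple of $((3+T_1^2)^2+4T_1^2T_2^2)^3$. The required factor is $3+T_1^2+2\sqrt{-1}\,T_1T_2$.
\end{proof}

\subsection{The algebras $G_n$}

Let $z=(z_1,z_2)$. Let $F$ be the free graded commutative algebra on the vector space $\gf[z]y\oplus\gf[z]w$, where the first summand has degree $1$ and the second has degree $l-1$. If $l=2$ we use only the first summand and put $w:=y$. The operators $\partial/\partial z_i$ extend to commuting derivations $\partial_i$ of $F$. Let $E=\Lambda(a_1,a_2)$ with $|a_i|=1$, and put
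\[ C=E\otimes F,\qquad d=a_1\partial_1+a_2\partial_2. \]
This CDGA has two further gradings, both preserved by $d$. The \emph{height} is the total degree in the $z$'s and $a$'s. The \emph{weight} is the pair (number of $y$'s, number of $w$'s), or just the number of $y$'s if $l=2$. We call $(1,1)$ the \emph{middle} weight and $(2,2)$ the \emph{top} weight; for $l=2$ these are $2$ and $4$.

For $t=(t_1,t_2)$ put $y(t)=e^{t\cdot z}y$ and $w(t)=e^{t\cdot z}w$ in $C[[t]]$. Define $\eps:C\to\gf$ to be zero on the ideal $(a_1,a_2)$ and on all weights but the top one, where it is given by
\begin{equation}\label{eqn_trace}
\eps\big(y(p_1)w(p_2)y(p_3)w(p_4)\big)=Q(p_1,p_2,p_3,p_4).
\end{equation}
This is well defined by Lemma \ref{lem_poly}(i). It is a trace of dimension $n$, since the image of $d$ lies in $(a_1,a_2)$. Fix $\kappa\geq\max(2,\deg Q)$ with $\kappa\geq e_1+e_2$ for all $e\in\B$. Then $\eps$ vanishes in heights $>\kappa$.

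The part of $F$ of a given nonzero weight is a space of polynomials in several points of the plane, with prescribed symmetries, and the $\partial_i$ act by simultaneous translation. Write these polynomials in terms of the barycentre $\bar z$ and the differences of the points. The corresponding part of $C$ then becomes a direct sum of shifted copies of the polynomial de Rham complex
\[ \dR=\gf[\bar z]\otimes E,\qquad d\bar z_i=a_i, \]
indexed by a homogeneous basis of the translation invariant polynomials. Let $\dR_j$ be the quotient of $\dR$ by the heights $>j$. For $j\geq0$ its cohomology is $\gf$.

In the middle weight such a basis is given by $x_e=\zeta^e/e!$, where $\zeta$ is the difference of the two points. If $l=2$ only those $e$ with $e_1+e_2$ odd occur. We have $y(p_1)w(p_2)=\sum_es^e\,e^{(p_1+p_2)\cdot\bar z}x_e$. Hence \eqref{eqn_trace} says that
\begin{equation}\label{eqn_gram}
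\eps\big(e^{u\cdot\bar z}x_e\cdot e^{u'\cdot\bar z}x_{e'}\big)=Q_{ee'}\big(\tfrac12(u-u')\big),
\end{equation}
where the right side is zero unless $e,e'\in\B$.

Call the weights $(0,0)$, $(1,0)$, $(0,1)$ and $(2,0)$ \emph{low}; for $l=2$ the low weights are $0$ and $1$. Let $I\subset C$ be spanned by the elements of height $>\kappa$ and by all weights which are not low. Let $J\subset I$ be spanned by the elements of height $>\kappa$, by all weights which are neither low nor middle, and by the summands $\dR x_e$ with $e\notin\B$. These are dg ideals of finite codimension. Two weights which are not low can add up to the top weight only if both are middle. So $\eps(IJ)=0$ by \eqref{eqn_gram}.

\begin{defi}
We set $G_n:=G(C,I,J)$, in the notation of Lemma \ref{lem_glue}.
\end{defi}

\begin{lemma}\label{lem_Gn}
$G_n$ is a finite-dimensional connected Poincar\'e CDGA of dimension $n$, defined over $\mathbb{Q}$.
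\end{lemma}

\begin{proof}
The algebra $R=C/I$ is connected. It lies in degrees $\leq l+1<n$, so $R^\vee$ lies in positive degrees and $G_n$ is connected. We have $I/J=\bigoplus_{e\in\B}\dR_{\kappa-e_1-e_2}\,x_e$. Its cohomology has basis $\{x_e\}_{e\in\B}$, with Gram matrix $(Q_{ee'}(0))$. This is invertible by Lemma \ref{lem_poly}(ii), so Lemma \ref{lem_glue} applies.
\end{proof}

\subsection{Twisted cohomology}

Let $B$ be a CDGA with a trace of dimension $n$ and two chosen cocycles $a_1,a_2$ of degree one. Put $d_t=d-t_1a_1-t_2a_2$. We write $\widehat H(B)$ for the cohomology of $(B[[t]],d_t)$. If $B$ is finite-dimensional and $\mathcal{R}$ is a $\gf[t]$-algebra, we write $H(B;\mathcal{R})$ for the cohomology of $(B\otimes\mathcal{R},d_t)$.

The Leibniz rule reads $d_{t+t'}(uu')=(d_tu)u'\pm u\,d_{t'}u'$. So for classes $u_1,u_3\in\widehat H^1(B)$ and $u_2,u_4\in\widehat H^{l-1}(B)$ there is a well-defined power series
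\[ \Phi(u_1,u_2,u_3,u_4):=\eps\big(u_1(p_1)u_2(p_2)u_3(p_3)u_4(p_4)\big)\quad\text{on}\quad p_1+p_2+p_3+p_4=0. \]
Note that $T,s,s'$ are coordinates on this subspace.

\begin{lemma}\label{lem_twist}
The $\gf[[t]]$-module $\widehat H^l(G_n)$ has rank $|\B|$. There are surjective $\gf[[t]]$-linear maps $\lambda:\widehat H^1(G_n)\to\gf[[t]]$ and $\lambda':\widehat H^{l-1}(G_n)\to\gf[[t]]$ such that
\[ \Phi(u_1,u_2,u_3,u_4)=\lambda(u_1)(p_1)\,\lambda'(u_2)(p_2)\,\lambda(u_3)(p_3)\,\lambda'(u_4)(p_4)\;Q. \]
\end{lemma}

\begin{proof}
The algebra $G_n$ inherits the weight grading, the dual of a low weight being placed in the complementary weight. As a dg $E$-module it is the direct sum of $E$, of $E^\vee$, and of shifted copies of the modules $\dR_j$ and their duals. The twisted complexes of $E$ and $E^\vee$ are Koszul complexes. Their cohomology is a copy of $\gf$, in degrees $2$ and $n$ respectively. Multiplication by $e^{t\cdot\bar z}$ is an isomorphism from $(\dR_j[[t]],d)$ to $(\dR_j[[t]],d_t)$. So each copy of $\dR_j$, or of its dual, contributes a free module of rank one, in the degree of its ordinary cohomology.

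For $l\geq3$ the free summands therefore occur as follows:
\[ \begin{array}{c|ccccccc}
\text{weight}&(1,0)&(0,1)&(2,0)&(1,1)&(0,2)&(2,1)&(1,2)\\ \hline
\text{degree}&1&l-1&2&l&2l-2&l+1&2l-1
\end{array} \]
For $l=2$ the weights $1,2,3$ contribute in degrees $1,2,3$. In all cases only the middle weight contributes to the rank in degree $l$, and it contributes $|\B|$. Moreover $\widehat H^1$ is free on $y(t)$. The module $\widehat H^{l-1}$ is free on $w(t)$, except that for $l=3$ it has further summands of weights $(0,0)$ and $(2,0)$. These do not contribute to $\Phi$, since $\eps$ is supported in the top weight. Let $\lambda$ and $\lambda'$ be the coefficients of $y(t)$ and $w(t)$, and apply \eqref{eqn_trace}.
\end{proof}

Let $\Oo\subset\gf(t)$ be the local ring of the plane at the origin. Recall that $\gf[[t]]$ is faithfully flat over $\Oo$. In particular a power series which is a rational function lies in $\Oo$, and the same holds in any number of variables. The next lemma is a form of the classical fact that a vector group has no nontrivial commutative extensions by the multiplicative group.

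\begin{lemma}\label{lem_rigid}
Let $f,g\in\gf[[t]]$ have constant term $1$. Suppose that $f(p_1)g(p_2)f(p_3)g(p_4)$ is a rational function on $p_1+p_2+p_3+p_4=0$. Then it equals $f_0(p_1)g_0(p_2)f_0(p_3)g_0(p_4)$ there, for some $f_0,g_0\in\Oo^\times$.
\end{lemma}

\begin{proof}
Restrict to the points $(u,0,0,-u)$, $(0,u,0,-u)$ and $(u,v,0,-u-v)$. We find that $f(u)g(-u)$, $g(u)g(-u)$ and $f(u)g(v)g(-u-v)$ are rational. Hence so are $f/g$ and
\[ c(u,v):=g(u)g(v)/g(u+v). \]
We have $c(u,v)\,c(u+v,x)=c(u,v+x)\,c(v,x)$. Define the leading coefficient of a nonzero rational function of $x=(x_1,x_2)$ to be the ratio of the lexicographic leading coefficients of its numerator and denominator. This is multiplicative and is unchanged by translating $x$. If $g_0(u)\in\gf(u)$ is the leading coefficient of $c(u,x)$, the identity above gives
\[ c(u,v)=g_0(u)g_0(v)/g_0(u+v). \]
No nonconstant irreducible factor cancels between the three terms on the right, and $c$ is a unit at the origin. So $g_0\in\Oo^\times$. The series $\chi=g/g_0$ satisfies $\chi(u+v)=\chi(u)\chi(v)$, whence $\chi(p_1)\chi(p_2)\chi(p_3)\chi(p_4)=1$. Take $f_0=g_0f/g$.
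\end{proof}

\subsection{The discriminant}

Let $P$ be a dg Frobenius algebra of dimension $n=2l$ with chosen cocycles $a_1,a_2\in P^1$. We now write $T$ for the twisting parameter. The formula
\[ (\beta,\beta'):=\eps\big(\beta(T)\beta'(-T)\big) \]
defines a form on $P^l\otimes\gf(T)$ which is $(-1)^l$-hermitian for the involution $T\mapsto-T$.

\begin{lemma}\label{lem_disc}
This form descends to $H^l(P;\gf(T))$. Its determinant in any basis of this space is of the form $c\,f(T)f(-T)$, with $c\in\gf^\times$ and $f\in\gf(T)^\times$.
\end{lemma}

\begin{proof}
A change of basis multiplies a Gram determinant by a factor $f(T)f(-T)$. In a basis of $P^l$, the determinant of the form on $P^l\otimes\gf(T)$ is a nonzero constant. By the Leibniz rule and the nondegeneracy of $P^{l+1}\times P^{l-1}\to\gf$, the $d_T$-cocycles are precisely the orthogonal of the $d_T$-coboundaries. Take a basis of the coboundaries, extend it by representatives of the given basis of cohomology, and extend further to a basis of $P^l\otimes\gf(T)$. The Gram matrix becomes
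\[ \begin{pmatrix}0&0&Y(T)\\0&\Gamma&*\\ \pm Y(-T)^{\mathrm{t}}&*&*\end{pmatrix}, \]
where $\Gamma$ is the Gram matrix on cohomology. Its determinant is $\pm\det Y(T)\det Y(-T)\det\Gamma$.
\end{proof}

\begin{prop}\label{prop_nomodel}
The algebra $G_n$ has no strict model, even among $\mathbb{Z}$-graded dg Frobenius algebras.
\end{prop}

\begin{proof}
Suppose that $P$ is one. Let $\Lambda\to G_n$ be a minimal Sullivan model. As $\Lambda$ is cofibrant among $\mathbb{Z}$-graded CDGAs \cite{hinich}, there is also a quasi-isomorphism $\Lambda\to P$. The trace of $P$ has dimension $n$, the top degree of its cohomology. After rescaling it, the two traces agree on the cocycles of $\Lambda$. Since $G_n$ is connected, $a_1$ and $a_2$ lift to cocycles of $\Lambda$. We use their images to twist $P$.

By successive approximation in powers of $t$, the two quasi-isomorphisms induce isomorphisms
\[ \widehat H(G_n)\cong\widehat H(\Lambda)\cong\widehat H(P). \]
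They preserve $\Phi$, because the fourfold product which defines it is an ordinary cocycle. So Lemma \ref{lem_twist} holds for $P$ as well. As $P$ is finite-dimensional, flatness gives $\widehat H(P)=H(P;\Oo)\otimes_\Oo\gf[[t]]$. Two things follow. First,
\begin{equation}\label{eqn_dim}
\dim H^l(P;\gf(T))=|\B|.
\end{equation}
Secondly, there are $d_t$-cocycles $\tilde y\in P^1\otimes\Oo$ and $\tilde w\in P^{l-1}\otimes\Oo$ for which $f=\lambda(\tilde y)$ and $g=\lambda'(\tilde w)$ have constant term $1$.

The series $\Phi(\tilde y,\tilde w,\tilde y,\tilde w)=f(p_1)g(p_2)f(p_3)g(p_4)\,Q$ is a rational function, and $Q\neq0$ on $\sum p_i=0$. So Lemma \ref{lem_rigid} applies. Replacing $\tilde y$ and $\tilde w$ by $\tilde y/f_0$ and $\tilde w/g_0$, we obtain
\[ \eps\big(\tilde y(p_1)\tilde w(p_2)\tilde y(p_3)\tilde w(p_4)\big)=Q(p_1,p_2,p_3,p_4)\quad\text{on}\quad\textstyle\sum p_i=0. \]
For $\sigma\in\gf^2$ consider the $d_T$-cocycle $\beta_\sigma=\tilde y(T/2+\sigma)\,\tilde w(T/2-\sigma)\in P^l\otimes\gf(T)$. The last identity gives
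\[ (\beta_\sigma,\beta_{\sigma'})=\sum_{e,e'\in\B}Q_{ee'}(T)\,\sigma^e\sigma'^{e'}. \]
Choose $|\B|$ points $\sigma$ for which the matrix $(\sigma^e)$ is invertible. The Gram determinant of the corresponding $\beta_\sigma$ is a nonzero constant multiple of $D(T)$. So their classes are linearly independent, and by \eqref{eqn_dim} they form a basis of $H^l(P;\gf(T))$. Lemma \ref{lem_disc} now contradicts Lemma \ref{lem_poly}(iii).
\end{proof}

\section{The Main Theorem: morphisms, units and strict models}\label{sec_main}

\subsection{Main Theorem I: the non-unital case}\label{sec_mainI}

Part (i) below and the surjectivity in part (ii) make up the first main theorem of \cite{HL}.

\begin{theorem}\label{thm_I}
Let $A$ be a Frobenius algebra of dimension $n$.
\begin{enumerate}
\item[(i)] The map $\iota:\mathcal{SC}_\infty(A)\to\mathcal{C}_\infty(A)$ is a bijection.
\item[(ii)] Let $m$ and $m'$ be isomorphic minimal symplectic $\ci$-structures on $A$. The map
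\[ \iota:\mathcal{SM}_\infty(m;m')\to\mathcal{M}_\infty(m;m') \]
is surjective, and each of its fibres is in bijection with the cokernel of
\[ \dv:H^{-1}(\g,\ad m)\to A^{-1}. \]
\item[(iii)] The map in (ii) is bijective if $A^{-1}=0$. If $A$ is non-negatively graded, then also $H^j(\s,\ad m)\cong H^j(\g,\ad m)$ for all $j<0$.
\item[(iv)] Let $\gf$ be a field. If $n=-1$, the map in (ii) is never injective. If $n\neq-1$ and $m=m_2$, it is bijective.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Lemma \ref{lem_lift}. By the same lemma there is a symplectic morphism $\phi_0$ from $m$ to $m'$. Lemma \ref{lem_log} then identifies $\iota$ with the linear map $H^0_+(\s)\to H^0_+(\g)$. So (ii) follows from \eqref{eqn_tail}, and (iii) follows from (ii) and \eqref{eqn_les}.

The image of $\dv$ lies in $\ker\eps$. If $n=-1$ this does not contain $A^{-1}$, which proves the first claim of (iv). For $v\in A^{-1}$ the map $x\mapsto|x|\,vx$ is a derivation of $A$ of degree $-1$, so it defines a cocycle for $\ad m_2$. Since $\eps(vx)$ vanishes unless $|x|=n+1$, its divergence is $\pm(n+1)v$. This proves the second claim.
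\end{proof}

\begin{rem}
The smallest example of non-injectivity is the exterior algebra $A$ on one generator of degree $-1$ over a field, with $m=m_2$. Here $W$ has basis $\tau,\mu$, and $\g^0_{\geq2}$ is spanned by the symplectic field $[\tau,\tau]\partial_\mu$. This field is a multiple of the coboundary of $\tau\partial_\mu$, which spans $\g^{-1}$ and is not symplectic. So $\mathcal{M}_\infty(m;m)$ is a point while $\mathcal{SM}_\infty(m;m)\cong\gf$.
\end{rem}

\subsection{Main Theorem II: the unital case}\label{sec_mainII}

For connected $A$, part (i) below and the surjectivity in part (ii) are proved in \cite{HL}.

\begin{theorem}\label{thm_II}
Let $A$ be any Frobenius algebra of dimension $n$.
\begin{enumerate}
\item[(i)] The map $\iota:\mathcal{USC}_\infty(A)\to\mathcal{SC}_\infty(A)$ is a bijection.
\item[(ii)] Let $m$ and $m'$ be isomorphic minimal unital symplectic $\ci$-structures on $A$. The map
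\[ \iota:\mathcal{USM}_\infty(m;m')\to\mathcal{SM}_\infty(m;m') \]
is injective. It is surjective if and only if $\gf^{-n-1}=0$; over a field this means that $n\neq-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem_lift} both sets in (i) map bijectively to $\mathcal{C}_\infty(A)$. By Lemmas \ref{lem_lift} and \ref{lem_log}, the map in (ii) is identified with $H^0_+(\un)\to H^0_+(\s)$. By \eqref{eqn_tail} both of these modules surject onto $H^0_+(\g)$. The induced map of kernels is the inclusion
\[ (A^{-1}\cap\ker\eps)/\dv H^{-1}(\g)\subset A^{-1}/\dv H^{-1}(\g). \]
So our map is injective, with cokernel $\eps(A^{-1})$. The trace is onto, since $\eps(v)=1$ for the element $v$ with $\mu_v=\tau$. Hence $\eps(A^{-1})=\gf^{-n-1}$.
\end{proof}

\subsection{Main Theorem III: the strict case}

In this subsection $\gf$ is a field of characteristic zero.

\begin{theorem}\label{thm_III}
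\
\begin{enumerate}
\item[(i)] Every Poincar\'e CDGA whose minimal Sullivan model has finite type has a connected strict model. In particular this holds for the rational forms on a nilpotent space with rational Poincar\'e duality, such as a closed oriented nilpotent manifold.
\item[(ii)] If $n$ is odd or $n\leq2$, then every finite-dimensional Poincar\'e CDGA of dimension $n$ has a connected strict model.
\item[(iii)] For every even $n\geq4$ there is a finite-dimensional connected Poincar\'e CDGA of dimension $n$ over $\mathbb{Q}$ which has no strict model over any field of characteristic zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $n\leq2$. By Lemma \ref{lem_lift} the minimal $\ci$-structure on the cohomology may be taken to be unital and symplectic. For $k\geq3$ the tensor $\eps(m_k(x_1,\ldots,x_k)x_0)$ then vanishes if any argument is the unit. It also vanishes unless $\sum|x_i|=n+k-2$. If it is nonzero we must have $k+1\leq n+k-2$, which is impossible. So the algebra is formal, and its cohomology is a strict model.

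Now let $n\geq3$. Part (i) follows from Propositions \ref{prop_nilp} and \ref{prop_middle}, applied to the minimal model. The statement about spaces holds because a nilpotent space with finite Betti numbers has a minimal model of finite type \cite{sullivan}.

For (ii), which for odd $n$ is H\'ajek's theorem, let $C$ be the given algebra and let $Y$ be a complement to $dC^0$ in $C^1$. Then $\gf\oplus Y\oplus C^{\geq2}$ is a connected quasi-isomorphic subalgebra, to which Proposition \ref{prop_middle} applies.

Part (iii) is Lemma \ref{lem_Gn} together with Proposition \ref{prop_nomodel}.
\end{proof}

\begin{rem}
By Theorems \ref{thm_I} and \ref{thm_II}, the algebra $G_n$ has a minimal unital symplectic $\ci$-model, unique up to isomorphism. Part (iii) shows that higher products cannot be eliminated from a finite-dimensional symplectic model of $G_n$, although they can be eliminated once the symplectic form is forgotten.
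\end{rem}

\begin{rem}
Three questions are not settled here. We have not shown that two strict models of a nilpotent algebra are joined through dg Frobenius algebras; for simply-connected models this is proved in \cite{LS, hajek1, hajek2}. We do not know whether the phenomenon in (iii) occurs for the forms on a closed manifold. Finally, for an individual non-nilpotent algebra of even dimension we have a sufficient condition in Proposition \ref{prop_middle} and an obstruction in Lemma \ref{lem_disc}, but no complete criterion.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BZ} A. Bianchi, A. Y. Zhang, \emph{Universal property of graph cobordisms}. arXiv:2601.03766.
\bibitem{CS} S. Cappell, J. Shaneson, \emph{The codimension two placement problem and homology equivalent manifolds}. Ann. of Math. 99 (1974).
\bibitem{DP} A. Dimca, S. Papadima, \emph{Non-abelian cohomology jump loci from an analytic viewpoint}. Commun. Contemp. Math. 16 (2014).
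\bibitem{hajek1} P. H\'ajek, \emph{Hodge decompositions and differential Poincar\'e duality models}. arXiv:2004.07362.
\bibitem{hajek2} P. H\'ajek, \emph{Uniqueness of differential Poincar\'e duality models}. arXiv:2609.14221.
\bibitem{HL} A. Hamilton, A. Lazarev, \emph{Symplectic $\ci$-algebras}. arXiv:0707.3951.
\bibitem{HL2} A. Hamilton, A. Lazarev, \emph{Cohomology theories for homotopy algebras and noncommutative geometry}. arXiv:0707.3937.
\bibitem{hinich} V. Hinich, \emph{Homological algebra of homotopy algebras}. Comm. Algebra 25 (1997).
\bibitem{kade} T. Kadeishvili, \emph{Cohomology $\ci$-algebra and rational homotopy type}. Banach Center Publ. 85 (2009).
\bibitem{kont} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}. The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993.
\bibitem{LS} P. Lambrechts, D. Stanley, \emph{Poincar\'e duality and commutative differential graded algebras}. Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008); arXiv:math/0701309.
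\bibitem{lazarev} A. Lazarev, \emph{The Stasheff model of a simply-connected manifold and the string bracket}. arXiv:math/0512596.
\bibitem{loday} J.-L. Loday, \emph{Cyclic homology}. Grundlehren der Mathematischen Wissenschaften 301, Springer.
\bibitem{MSZ} A. Milivojevi\'c, J. Stelzig, L. Zoller, \emph{Poincar\'e dualization and Massey products}. arXiv:2203.15098.
\bibitem{stasheff} J. Stasheff, \emph{Rational Poincar\'e duality spaces}. Illinois J. Math. 27 (1983).
\bibitem{stein} J. Steinebrunner, \emph{2-dimensional TFTs via modular $\infty$-operads}. arXiv:2506.22104.
\bibitem{suciu} A. Suciu, \emph{Cohomology jump loci of 3-manifolds}. arXiv:1901.01419.
\bibitem{sullivan} D. Sullivan, \emph{Infinitesimal computations in topology}. Publ. Math. IH\'ES 47 (1977).
\end{thebibliography}

\end{document}
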